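# A two-node counterexample to Kopczyński's union conjecture over finite arenas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozachinskiy proved that, over finite arenas, the union of two prefix-independent bi-positional winning conditions need not be half-positional. We give a self-contained one-page proof. It uses three colours, an arena with two nodes, and the classical solution of Büchi games. One of the two conditions is the co-Büchi condition. In an independent last section we also give short proofs that energy conditions over totally ordered groups are bi-positional and that they contain a counterexample.

## 1. Introduction

### Definitions

An *arena* is a finite directed graph with node set $V$ whose edges carry colours from a finite set $C$. Parallel edges are allowed. Every node belongs to Alice or to Bob and has an outgoing edge. The owner of the current node chooses the next edge, forever. Given a *condition* $W\subseteq C^\omega$, Alice wins the play if its colour word lies in $W$, and Bob wins otherwise. A strategy is *positional* if its choice depends only on the current node.

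A condition $W$ is:

- *prefix-independent* if $x\alpha\in W\iff\alpha\in W$ for all $x\in C^*$ and $\alpha\in C^\omega$;
- *half-positional* if in every arena Alice has a single positional strategy that wins from every node from which Bob has no winning strategy;
- *bi-positional* if both $W$ and its complement are half-positional.

To prove that $W$ is bi-positional, it suffices to find in every arena one positional strategy for each player such that, from every node, one of the two wins. The statement for the complement follows by exchanging the owners of the nodes.

### Previous work

Kopczyński [9] conjectured that prefix-independent half-positional conditions are closed under finite unions. Kozachinskiy refuted this over finite arenas in the following strong form.

**Theorem 1** (Kozachinskiy [10]). *There are two prefix-independent bi-positional conditions whose union is not half-positional.*

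His conditions are energy conditions over a totally ordered free group. The proof has four ingredients:

1. the theorem of Gimbert and Zielonka [8] that fairly mixing conditions are bi-positional;
2. a combinatorial argument that energy conditions over totally ordered groups are fairly mixing;
3. the theorem that free groups admit a total order invariant on both sides;
4. the infinite Ramsey theorem.

I know of no other proof. The recent papers [12, 13] cite this counterexample for finite arenas, and prove closure results for conditions that are also positional on infinite arenas. The present paper concerns finite arenas only.

### What is new

Section 2 proves Theorem 1 with a new example that needs none of these four ingredients. It also gives three refinements.

- One of the two conditions is the co-Büchi condition.
- The arena has only two nodes.
- After a small change to the other condition, Alice wins the union but has no finite-memory winning strategy, and not even a computable one.

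The starting point is a known fact. On a finite arena, a player who can force a colour to occur infinitely often can force it to occur with bounded gaps. This stronger requirement is the finitary Büchi condition [1, 4, 5]. In the terminology of [12], the two conditions are finitely equivalent. The new step is to exploit the words on which they differ. These words can be divided between the players arbitrarily without harming bi-positionality, and a union with the co-Büchi condition exposes the division.

Section 3 is not needed for Theorem 1. It reproves the two statements about ordered groups from which [10] derives Theorem 1, again without the four ingredients.

## 2. Proof of Theorem 1

Let $C=\{a,b,c\}$. Say that a word has *bounded gaps* if, for some $N$, every $N$ consecutive letters include a $c$. Define

$$
\begin{aligned}
W_1&=\{\alpha : \alpha\text{ has bounded gaps, or each of } a,b,c \text{ occurs infinitely often in }\alpha\},\\
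W_2&=\{\alpha : c\text{ occurs only finitely often in }\alpha\}.
\end{aligned}
$$

Both conditions are clearly prefix-independent.

### The union is not half-positional

Let the players take turns naming letters. Alice starts and names $a$ or $b$, then Bob names $a$, $b$ or $c$, and so on. This is an arena with one node for each player.

Alice wins $W_1\cup W_2$ by alternating $a$ and $b$. If Bob names $c$ infinitely often, the word is in $W_1$. Otherwise it is in $W_2$.

A positional strategy of Alice always names the same letter, say $a$. Bob answers $c$ in rounds $1,2,4,8,\dots$ and $a$ in all other rounds. Then $c$ occurs infinitely often, the gaps are unbounded, and $b$ never occurs. The word is in neither $W_1$ nor $W_2$.

So Alice wins, but not positionally.

### Both conditions are bi-positional

We use the classical solution of Büchi games, and include its proof.

**Lemma 2.** *In every arena there are a set $Z\subseteq V$ and positional strategies $\sigma$ of Alice and $\tau$ of Bob such that:*

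- *every play from $Z$ that follows $\sigma$ has bounded gaps;*
- *every play from $V\setminus Z$ that follows $\tau$ contains only finitely many $c$'s.*

*Proof.* For $Y\subseteq V$, build a set $A(Y)$ from $\emptyset$ by adding nodes one at a time. Call an edge *good* if it is a $c$-edge ending in $Y$, or if it ends at a node already added. Add a node of Alice if one of its outgoing edges is good, and a node of Bob if all of them are. Stop when no further node can be added.

Thus $A(Y)$ is the least set closed under these rules, and it is monotone in $Y$. Hence the sets $Z_0=V$, $Z_{k+1}=A(Z_k)$ decrease until they reach a set $Z$ with $Z=A(Z)$.

At each node of Alice in $Z$, let $\sigma$ take an edge that caused this node to be added to $A(Z)$. Under $\sigma$, every move from $Z$ is a $c$-edge into $Z$ or leads to a node added earlier. So the play stays in $Z$, and every $|V|$ consecutive moves include a $c$.

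Each node $v\notin Z$ has a *level*, namely the $k$ with $v\in Z_k\setminus Z_{k+1}$. Consider the end of the construction of $A(Z_k)$, to which $v$ was not added. If $v$ is Alice's, none of its edges is good. If $v$ is Bob's, one of its edges is not good, and we let $\tau$ take it. An edge that is not good ends outside $Z_{k+1}$, and if it has colour $c$ it ends outside $Z_k$. So under $\tau$ the play stays outside $Z$, the level never rises, and it drops at every $c$. ∎

Let $W$ be $W_1$ or the complement of $W_2$. Then $W$ contains every word with bounded gaps, and no word with finitely many $c$'s. So, for the condition $W$, the strategy $\sigma$ wins from $Z$ and $\tau$ wins from $V\setminus Z$. Hence $W_1$ and $W_2$ are bi-positional. **This completes the proof of Theorem 1.** ∎

**Remark (finite memory does not suffice either).** Replace $W_1$ by the set $W_1'$ of words that have bounded gaps, or that are non-computable and contain infinitely many $c$'s. This set is prefix-independent, and it is bi-positional by the preceding paragraph.

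In the same arena, Alice wins $W_1'\cup W_2$ by naming a fixed non-computable sequence of letters. Suppose instead that her strategy is computable, as every finite-memory strategy is. Then Bob's answer above produces a computable word with infinitely many $c$'s and unbounded gaps, so she loses.

## 3. Supplement: energy conditions over ordered groups

A *totally ordered group* is a group $G$, written multiplicatively, with a total order such that $f\le g$ implies $xfy\le xgy$ for all $x,y\in G$. Fix a map $w\colon C\to G$. The *weight* $w(p)$ of a finite word or path $p$ is the product, in order, of the weights of its colours.

The associated *energy condition* consists of the infinite words whose sequence of prefix weights has an infinite strictly decreasing subsequence. It is prefix-independent, since left multiplication preserves the order.

Kozachinskiy [10] proves the following two statements, which together also imply Theorem 1.

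**Theorem 3.** *Every energy condition over a totally ordered group is bi-positional.*

**Theorem 4.** *There are two such conditions whose union is not half-positional.*

Our proof of Theorem 3 combines standard devices. These are the first-cycle game of Ehrenfeucht and Mycielski [6] (see also [2, 3]), playing at each node as after an extremal history [7, 11], and the usual merging of positional strategies (see [4]). The tie-breaking in its first lines appears in [10].

*Proof of Theorem 3.* Order $G\times\mathbb Z$ lexicographically, and give a path $p$ of length $|p|$ the weight $\hat w(p)=(w(p),|p|)$. Write $1$ for the identity of either group. For nonempty $p$ we have $\hat w(p)\ne1$, and $\hat w(p)<1$ if and only if $w(p)<1$.

*A finite game.* Fix a node $s$. Play from $s$ until a node is first repeated, closing a cycle $z$. Bob wins if $\hat w(z)>1$, and Alice wins if $\hat w(z)<1$. By backward induction, one of them has a winning strategy.

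*A positional strategy.* Suppose it is Bob. Let $T$ be the finite set of simple paths from $s$ that follow his strategy, including the empty path. Let $U_s$ be the set of their endpoints. For $v\in U_s$, choose a path $p_v\in T$ of least weight $\hat w$ among those ending at $v$. Bob's positional strategy moves at $v$ as his winning strategy does after $p_v$.

Let $e$ be an edge from $v\in U_s$ to $u$ that this positional strategy allows. Either $p_ve\in T$, or $p_ve=qz$, where $q\in T$ ends at $u$ and $z$ is a cycle with $\hat w(z)>1$. In both cases $u\in U_s$ and

$$\hat w(p_v)\,\hat w(e)\ \ge\ \hat w(p_u).$$

Chaining these inequalities along a nonempty allowed closed walk $z$ at $v\in U_s$ gives $\hat w(p_v)\hat w(z)\ge\hat w(p_v)$. Hence $\hat w(z)>1$, that is, $w(z)\ge1$.

If Alice wins the finite game instead, apply the same argument with the order on $G\times\mathbb Z$ reversed. She obtains a positional strategy that keeps the play in a set $U_s\ni s$, and under which every nonempty closed walk $z$ in $U_s$ has $w(z)<1$.

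*This strategy wins from every node of $U_s$.* In Alice's case, a play visits some node infinitely often, and the prefix weights at these visits strictly decrease. In Bob's case, any infinite set of prefixes of a play contains two that end at the same node, and the longer weighs at least as much as the shorter. So there is no infinite strictly decreasing subsequence.

*One strategy for all starting nodes.* Fix a player, and let $s_1,\dots,s_r$ be the nodes from which this player wins the finite game. At $v\in\bigcup_iU_{s_i}$, use the positional strategy for the least $i$ with $v\in U_{s_i}$. Elsewhere, move arbitrarily. Along a play from this union, the index $i$ never increases, so it is eventually constant. The play is then won by prefix-independence. Every node is on the list of one of the two players. ∎

For Theorem 4 we keep Kozachinskiy's arena and his use of two opposite orders. We replace the free group by a group with an evident order.

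*Proof of Theorem 4.* Let $G$ be the group of real maps $x\mapsto px+q$ with $p>0$, with product $fg=f\circ g$. Put $f<g$ if $f(x)<g(x)$ for all large $x$. This order is total. It is invariant on both sides because all the maps are increasing and tend to $+\infty$.

Fix a transcendental $t>0$, and let $f(x)=tx$ and $g(x)=tx+1$. The colours are $1,f^{\pm1},g^{\pm1}$, each being its own weight. Take the energy conditions for this order and for its reverse. Their union consists of the words whose prefix weights have an infinite strictly monotone subsequence.

Alice has one node, where play starts, with edges of colour $1$ to two nodes of Bob. From the first, Bob returns by an edge of colour $f$ or $f^{-1}$. From the second, he returns by $g$ or $g^{-1}$. Against a positional strategy, Bob alternates a colour with its inverse. Only two prefix weights occur, so he wins.

Now let Alice alternate between the two nodes. Ignoring the colour $1$, the word is $f^{\pm1}g^{\pm1}f^{\pm1}g^{\pm1}\cdots$. Write the current prefix weight as $x\mapsto t^mx+q$. A letter $f^{\pm1}$ leaves $q$ unchanged. Just before a letter $g^{\pm1}$, the exponent $m$ is odd, so:

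- the letter $g$ adds $t^m=-(-t)^m$ to $q$;
- the letter $g^{-1}$ adds $-t^{m-1}=-(-t)^{m-1}$ to $q$.

After $n$ letters $g^{\pm1}$ we therefore have $q=-P_n(-t)$, where $P_n$ is an integer Laurent polynomial with $P_n(1)=n$. The $P_n$ are distinct and $t$ is transcendental, so these prefix weights are distinct.

An infinite sequence of distinct elements of a total order has an infinite strictly monotone subsequence. Indeed, if infinitely many terms exceed all later terms, they form a decreasing subsequence. Otherwise every sufficiently late term is followed by a larger one, which gives an increasing subsequence. So Alice wins, but not positionally. ∎

## References

1. R. Alur and T. A. Henzinger. Finitary fairness. *ACM Trans. Program. Lang. Syst.*, 1998.
2. B. Aminof and S. Rubin. First-cycle games. *Inf. Comput.* 254:195–216, 2017.
3. H. Björklund, S. Sandberg and S. Vorobyov. Memoryless determinacy of parity and mean payoff games: a simple proof. *Theor. Comput. Sci.* 310:365–378, 2004.
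4. K. Chatterjee and N. Fijalkow. Infinite-state games with finitary conditions. arXiv:1301.2661, 2013.
5. K. Chatterjee, T. A. Henzinger and F. Horn. Finitary winning in ω-regular games. *ACM Trans. Comput. Log.*, 2009.
6. A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8:109–113, 1979.
7. E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
8. H. Gimbert and W. Zielonka. When can you play positionally? MFCS 2004.
9. E. Kopczyński. Half-positional determinacy of infinite games. ICALP 2006.
10. A. Kozachinskiy. Energy games over totally ordered groups. CSL 2024, LIPIcs 288, 34:1–34:12. arXiv:2205.04508.
11. P. Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. *TheoretiCS*, 2023. arXiv:2205.04309.
12. P. Ohlmann and M. Skrzypczak. Positionality in $\Sigma^0_2$ and a completeness result. *Log. Methods Comput. Sci.* 22(2), 10:1–10:21, 2026.
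13. Y. Sun. Countable unions of positional $\Pi^0_3$ objectives and a $\Sigma^0_4$-complete example. arXiv:2612.00953, 2026.
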